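\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{Classification of the MRD codes defined by the extreme coefficients of skew polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

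\begin{document}
\maketitle

\begin{abstract}
Gabidulin codes, twisted Gabidulin codes, Trombetti--Zhou codes and their extensions to quotients of $\F_{q^n}[x;\sigma]$ all come from one construction. One takes the skew polynomials of bounded degree whose first and last coefficients form a pair in a given additive subgroup of $\F_{q^n}^2$. Sheekey asked for a classification of the maximum rank distance (MRD) codes of this shape. We give it for every prime power $q$, every sufficiently large $n$, every irreducible central modulus and every minimum distance. Up to equivalence, the only such codes are those of Sheekey, those of Lobillo, Santonastaso and Sheekey, and an analogue of the latter for odd $n$ and square $q$. The result follows from a theorem of Carlitz--McConnel type in which a single cyclotomic class is forbidden, whereas in the classical theorem a single class is allowed. The proof is based on power sums and on counting carries in base $p$.
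\end{abstract}

\section{Introduction}

Let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$ and let $R=\F_{q^n}[x;\sigma]$ be the ring of skew polynomials, where $x\alpha=\sigma(\alpha)x$. Every monic irreducible $F(y)\neq y$ of degree $s$ in $\F_q[y]$ gives a matrix algebra
\[
R_F=R/RF(x^n)\cong M_n(\F_{q^s}),
\]
in which polynomials of small degree have large rank. This is the main source of \emph{maximum rank distance (MRD)} codes of square matrices, that is, of sets of matrices that are as large as possible for their minimum rank distance.

The best-known families have a common shape. For $1\le k<n$ and an additive subgroup $X$ of $\F_{q^n}^2$ of order $q^n$, put
\begin{equation}\label{eq:code}
\C_{k,F}(X)=\Big\{u+\sum_{i=1}^{sk-1}a_ix^i+vx^{sk}+RF(x^n)\colon a_i\in\F_{q^n},\ (u,v)\in X\Big\}.
\end{equation}
This code is MRD as soon as
\begin{equation}\label{eq:normintro}
\N(u)\neq\kappa\,\N(v)\qquad\text{for all nonzero }(u,v)\in X,
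\end{equation}
where $\N$ is the norm to $\F_q$ and $\kappa\in\F_q^*$ is an explicit constant \cite{She16,She20}. Taking for $X$ the graph of a monomial gives the Gabidulin codes \cite{Del,Gab}, their twisted versions \cite{She16,OO,LTZ} and Sheekey's codes $S_{n,s,k}$ \cite{She20}. Taking a product of two lines over $\F_{q^{n/2}}$ gives the codes of Trombetti and Zhou \cite{TZ} and the codes $D_{n,s,k}$ of Lobillo, Santonastaso and Sheekey \cite{LSS}. The adjoints, duals and nuclear parameters of both families were determined by G\'omez-Torrecillas, Lobillo, Navarro and Santonastaso \cite{GLNS}. See \cite{SZ} for recent work on equivalence, and \cite{HK} for further constructions.

These results leave open whether the construction has other MRD codes to offer. For $s=1$, the classification problem was raised by Sheekey in \cite[Section 3.3]{She19}. When $n=2$ no short answer can be expected. Every semifield that is two-dimensional over a nucleus then arises from \eqref{eq:code}, and such semifields are abundant \cite{KSZ}.

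Condition \eqref{eq:normintro} is related to a classical theme. By theorems of Carlitz \cite{Car} and McConnel \cite{McC}, a map on a finite field whose difference quotients all lie in one coset of a proper multiplicative subgroup has the form $a\mapsto\eta a^{p^j}+c$. See \cite{Len,Yip,Csa} for extensions, and \cite{Blo} for a related characterisation of subfields. In \eqref{eq:normintro}, the slopes $v/u$ only have to \emph{avoid} one of the $q-1$ cosets of the group of elements of norm one, and $X$ need not be a graph. For $q>3$ this is a much weaker hypothesis and, to our knowledge, no classification was available.

In this paper we classify the MRD codes \eqref{eq:code} for every $q$, every $n\geq n_0(q)$, and all $F$ and $k$. No linearity over $\F_q$ is assumed. We first show that \eqref{eq:normintro} is necessary as well as sufficient. Our main result, Theorem \ref{th:main}, states that a subgroup satisfying \eqref{eq:normintro} is a coordinate axis, the graph of a monomial, or a product of two lines over the subfield of index two. Consequently, apart from one variant for odd $n$ and square $q$, the two families studied in \cite{GLNS} exhaust the construction (Theorem \ref{th:codes}).

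Since $q$ is fixed and the maps involved have arbitrary degree, Weil's estimates only handle subgroups that are already close to the known ones. For the others we use power sums over $X$, which vanish when the exponents have small digit sum. Arguments of this kind go back to Hermite's criterion, and were used for related problems in \cite{GM,HOZ}. Condition \eqref{eq:normintro} yields a linear relation among $q-1$ power sums. We construct exponents for which one of these sums is nonzero, while carries force all the others to vanish. The exponents are built adaptively, by an argument modelled on Blackwell's approachability theorem \cite{Bla}.

The proof gives no explicit value for $n_0(q)$. Sheekey also asks for the MRD subcodes of $\{f\colon\deg f\le k\}$ that do not contain all the middle monomials, and we do not settle that question.

\section{Quotients of skew polynomial rings and the norm condition}

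Throughout, $q=p^e$ with $p$ prime, $\LL=\F_{q^n}$ and $\N=\N_{\LL/\F_q}$. We keep $R$, $F$ and $R_F$ as above, and write $F_0$ for the constant term of $F$. The centre of $R_F$ is identified with $\F_{q^s}$. Let $V$ be the simple left $R_F$-module. It has dimension $n$ over $\F_{q^s}$ and dimension $s$ over $\LL$, and $R_F=\mathrm{End}_{\F_{q^s}}(V)$. The rank of $f\in R$ is its rank on $V$ over $\F_{q^s}$.

We need the following form of the Chevalley--Warning theorem.

\begin{theorem}[see \cite{FR}]\label{th:FR}
Let $\mathcal X\to\mathcal Y$ be a proper dominant morphism of smooth irreducible varieties over $\F_q$ whose geometric generic fibre is rationally chain connected. Then the fibre over every point of $\mathcal Y(\F_q)$ has an $\F_q$-point.
\end{theorem}

The ``only if'' part of the next statement is due to Sheekey \cite{She20}.

\begin{proposition}\label{prop:norm}
Let $1\le k<n$, $m=sk$ and $\kappa=(-1)^{sk(n-1)}F_0^k$, and let $(u,v)\in\LL^2$. There is a nonzero polynomial $u+a_1x+\dots+a_{m-1}x^{m-1}+vx^m$ of rank at most $n-k$ if and only if $(u,v)\ne(0,0)$ and $\N(u)=\kappa\N(v)$.
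\end{proposition}

\begin{proof}
Let $\mathbf w\in V^k$ have $\F_{q^s}$-independent entries. The map $R\to V^k$, $f\mapsto f\mathbf w$, is onto, so its kernel is $Rg$ for a monic $g$ of degree $\dim_\LL V^k=m$. Thus the nonzero polynomials of degree at most $m$ and rank at most $n-k$ are the left $\LL^*$-multiples of these polynomials $g$. We have to show that their constant terms $g_0$ are exactly the elements of norm $\kappa$.

Fix an $\LL$-basis of $V^k$ and put
\[
\Delta(\mathbf w)=\det(\mathbf w,x\mathbf w,\dots,x^{m-1}\mathbf w)\in\LL^*.
\]
Let $\vartheta$ be the determinant of the matrix of the $\sigma$-semilinear map $x$. Computing $\det(x\mathbf w,\dots,x^m\mathbf w)$ in two ways gives
\[
g_0=(-1)^m\vartheta\,\sigma(\Delta(\mathbf w))/\Delta(\mathbf w).
\]
The \'etale subalgebra $\LL\otimes_{\F_q}\F_{q^s}$ of $R_F$ acts faithfully on $V$ and has the same dimension as $V$. So $V$ is free of rank one over it. Hence $T\in\GL_k(\F_{q^s})$ acts on $V^k$ with $\LL$-determinant $\N_{\F_{q^s}/\F_q}(\det T)$. For the scalar $T=x^n$ this gives $\N(\vartheta)=(-1)^{sk}F_0^k$, and so $\N(g_0)=\kappa$. By Hilbert's Theorem 90, it remains to show that $\Delta$ takes a value in every $\F_q$-line of $\LL$.

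Let $\mathcal G$ be the Weil restriction to $\F_q$ of the Grassmannian of $k$-subspaces of $V$. Geometrically it is a product of $s$ Grassmannians. The line bundle $\mathcal L=\mathcal O(1,\dots,1)$ is very ample, and $\mathcal L^n$ is anticanonical. The identity $\Delta(T\mathbf w)=\N_{\F_{q^s}/\F_q}(\det T)\Delta(\mathbf w)$ survives extension of scalars, so the $n$ coordinates of $\Delta$ over $\F_q$ are sections of $\mathcal L$. It therefore suffices to prove that any $n-1$ sections of $\mathcal L$ have a common zero in $\mathcal G(\F_q)$.

Let $\mathcal Y$ be the affine space of $(n-1)$-tuples of sections, and let $\mathcal X\subseteq\mathcal G\times\mathcal Y$ be the universal zero locus, which is a vector bundle over $\mathcal G$. We have $\dim\mathcal G=sk(n-k)\ge n-1$. If equality holds, then $\mathcal G=\mathbb P^{n-1}$ and the generic fibre of $\mathcal X\to\mathcal Y$ is a point. Otherwise this fibre is a smooth Fano variety, by Bertini's theorem and adjunction. Hence it is rationally chain connected \cite[Theorem V.2.13]{Kol}, and Theorem \ref{th:FR} applies.
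\end{proof}

\section{Additive subgroups that avoid a norm}\label{sec:subgroups}

Put $M=en$, so that $|\LL|=p^M$. When $M$ is even, $\LL_0$ denotes the subfield of order $p^{M/2}$.

\begin{definition}
Let $X$ be an additive subgroup of $\LL^2$ of order $|\LL|$. We call $X$ \textbf{admissible} if $\N(u)\ne\N(v)$ for all nonzero $(u,v)\in X$. We call $X$ \textbf{standard} if it is one of the following:
\begin{enumerate}[I)]
\item $\{0\}\times\LL$;
\item $\{(a,\eta\rho(a))\colon a\in\LL\}$, with $\eta\in\LL$ and $\rho\in\Aut(\LL)$;
\item $\gamma_1\LL_0\times\gamma_2\LL_0$, with $M$ even and $\gamma_1,\gamma_2\in\LL^*$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
For every prime power $q$ there is an integer $n_0(q)$ such that, for $n\ge n_0(q)$, every admissible subgroup of $\F_{q^n}^2$ is standard.
\end{theorem}

The proof occupies this section and the next two. If $q=2$, an admissible subgroup lies in the union of the two axes and hence is one of them. So we assume $q>2$.

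Let $X^*=\mathrm{Hom}_{\F_p}(X,\LL)$, an $\LL$-space of dimension $M$. It carries the semilinear bijection $\varphi$ given by $(\varphi f)(\xi)=f(\xi)^p$. For $f\in X^*$ we write $\rk_pf=\dim_{\F_p}f(X)$. From now on $u,v\in X^*$ are the two coordinate maps, and $u_a=\varphi^au$ and $v_a=\varphi^av$ for $a\in\mathbb Z/M\mathbb Z$. These elements span $X^*$, because every linear form $X\to\F_p$ is $\Tr_{\LL/\F_p}(cu+c'v)$ for some $c,c'\in\LL$.

\begin{lemma}\label{lm:orbit}
Let $f\in X^*$.
\begin{enumerate}[(i)]
\item The elements $\varphi^af$ span a space of dimension $\rk_pf$.
\item Let $\phi$ be a power of $\varphi$. If the elements $\phi^af$ span a space of dimension $r$ modulo a $\phi$-stable subspace, then any $r$ consecutive ones are independent modulo that subspace.
\item If a subspace $W$ contains $\varphi^{ea}f$ for $\dim W+1$ consecutive values of $a$, then $\rk_pf\le e\dim W$.
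\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the invertibility of the Moore matrix of a basis of $f(X)$. For (ii), note that once $\phi^jf$ depends on $f,\dots,\phi^{j-1}f$, the span of the latter is $\phi$-stable. Part (iii) follows from (i) and from (ii) with $\phi=\varphi^e$.
\end{proof}

Let $\widetilde X$ be the orthogonal complement of $X$ for the alternating form $\Tr_{\LL/\F_p}(ab'-ba')$ on pairs $(a,b),(a',b')\in\LL^2$.

\begin{lemma}\label{lm:dual}
If $X$ is admissible, then so is $\widetilde X$. Moreover, $X$ is standard if and only if $\widetilde X$ is.
\end{lemma}

\begin{proof}
Admissibility means that $X$ is a complement of each line $\LL(1,c)$ with $\N(c)=1$, and each such line is its own orthogonal complement. The orthogonal complement of the graph of $a\mapsto\eta\rho(a)$ is the graph of $a\mapsto\rho^{-1}(\eta a)$. Types I) and III) are also preserved.
\end{proof}

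\noindent\textbf{Convention.} Suppose that Theorem \ref{th:main} fails for some $q$, and fix a sequence of admissible, non-standard subgroups $X$ with $n\to\infty$. Until the end of Section \ref{sec:extension}, \emph{bounded} and $O(1)$ refer to this sequence, and all assertions concern its sufficiently late terms. We freely pass to subsequences. By Lemma \ref{lm:dual}, the subgroups $\widetilde X$ form a sequence of the same kind. Note that $u\ne0$ and $v\neq0$.

\medskip
Let $\Xi$ be the group of the $q-1$ complex characters of $\LL^*$ that factor through $\N$, each extended by $\chi(0)=0$.

\begin{lemma}\label{lm:ranks}
Both $\rk_pu$ and $\rk_pv$ are at least $M/2-O(1)$.
\end{lemma}

\begin{proof}
Put $S_\chi=\sum_X\chi(u)\bar\chi(v)$. Admissibility gives $\sum_{\chi\in\Xi}S_\chi=0$. Two proper subgroups cover at most three quarters of $X$, so the trivial character contributes at least $p^M/4$. Hence $|S_\chi|\ge p^M/(4q)$ for some nontrivial $\chi$.

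Let $Y=u(\ker v)$, and for a coset $C$ of $Y$ in $\LL$ put $T(C)=\sum_{c\in C}\chi(c)$. Since $\sum_{c\in\LL}\chi(c+h)\bar\chi(c)=-1$ for $h\ne0$, we have $\sum_C|T(C)|^2\le p^M$. Each of the $p^{\rk_pv}$ fibres of $v$ is mapped by $u$ bijectively onto a coset of $Y$, and each coset is obtained at most $|\ker u|=p^{M-\rk_pu}$ times. By the Cauchy--Schwarz inequality,
\[
|S_\chi|^2\le p^{\rk_pv}\,p^{M-\rk_pu}\,p^M.
\]
So $\rk_pu-\rk_pv$ is bounded above, and by symmetry it is bounded below. Finally, $\rk_pu+\rk_pv\ge M$.
\end{proof}

We measure the distance from $X$ to the standard subgroups by
\[
\omega=\min_{\eta\ne0,\ d}\rk_p(v-\eta u_d),\qquad
\omega_u=\min_{\eta\ne0,\ d\ne0}\rk_p(u-\eta u_d),\qquad
\omega_v=\min_{\eta\ne0,\ d\ne0}\rk_p(v-\eta v_d),
\]
where $\eta\in\LL$ and $d\in\mathbb Z/M\mathbb Z$.

\begin{proposition}\label{prop:far}
We have $\omega\to\infty$ and $\max\{\omega_u,\omega_v\}\to\infty$.
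\end{proposition}

\begin{proof}
We use two cases of Weil's bound \cite{Wei,FW}. Let $\chi,\chi'$ be nontrivial characters of $\LL^*$, let $\psi$ be any additive character, and let $c\in\LL^*$ and $\theta\in\LL\setminus\LL_0$. Then
\[
\Big|\sum_{a\in\LL}\chi'(a+c)\chi(a)\psi(a)\Big|\le2|\LL|^{1/2},\qquad
\Big|\sum_{a\in\LL_0}\chi(\theta+a)\psi(a)\Big|\le2|\LL_0|^{1/2}.
\]
By Fourier expansion, the same bounds hold for the sums without $\psi$ over any coset of an additive subgroup. Summing over $\Xi$, we obtain the following facts.
\begin{enumerate}[(a)]
\item On a coset of bounded index in $\LL$, the function $\N((a+c)^{p^d}/a)$ takes every value in $\F_q^*$.
\item On a subgroup of bounded index in $\LL_0$, the function $\N(\theta+a)$ takes every value in $\F_q^*$.
\end{enumerate}

Suppose that $f=v-\eta u_d$ has bounded rank along a subsequence. Since $X$ is not standard, $f$ takes a nonzero value, which we write as $\eta c^{p^d}$. The map $u$ is injective on the corresponding fibre. So $X$ contains the pairs $(a,\eta(a+c)^{p^d})$ for all $a$ in a coset of bounded index. By (a), this contradicts admissibility.

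Suppose next that $\omega_u$ and $\omega_v$ are both bounded along a subsequence. A subgroup of bounded index in $v(X)$ then lies in the kernel of a map $a\mapsto a-\eta a^{p^d}$ with $d\neq0$. This kernel is a line over a proper subfield. By Lemma \ref{lm:ranks}, it has the form $\gamma_2\LL_0$, and $\rk_pv=M/2+O(1)$. The same holds for $u$, with a line $\gamma_1\LL_0$. It follows that $Y=v(\ker u)\cap\gamma_2\LL_0$ has bounded index in $\gamma_2\LL_0$.

If $(a,b)\in X$ with $a\ne0$ and $b\notin\gamma_2\LL_0$, then $X$ contains $\{a\}\times(b+Y)$. By (b), this contradicts admissibility. So $X$ is the union of its subgroups $\ker u$ and $v^{-1}(\gamma_2\LL_0)$, whence $v(X)\subseteq\gamma_2\LL_0$. Likewise $u(X)\subseteq\gamma_1\LL_0$. Thus $X$ is standard, a contradiction.
\end{proof}

\section{Power sums and carries}\label{sec:carries}

Let $r=\rk_pu$. Split the positions $0,\dots,M-1$ into the intervals $I=[0,r)$ and $J=[r,M)$, where $J$ may be empty. Define
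\[
(b_a,w_a)=\begin{cases}(u_a,v_a)&\text{if }a\in I,\\ (v_a,u_a)&\text{if }a\in J.\end{cases}
\]
By Lemma \ref{lm:orbit}, the $b_a$ with $a\in I$ form a basis of the span of all the $u_a$, and the $b_a$ with $a\in J$ complete it to a basis of $X^*$. Write
\[
w_a=\sum_{a'}Z_{aa'}b_{a'}.
\]
Define $\tilde b_a$ and $\tilde w_a$ for $\widetilde X$ by the same rule, with the same intervals $I$ and $J$. Put $\epsilon_a=1$ on $I$ and $\epsilon_a=-1$ on $J$. Orthogonality says that $\sum_a\epsilon_a(b_a\tilde w_a-w_a\tilde b_a)=0$ on $X\times\widetilde X$. Hence
\begin{equation}\label{eq:transpose}
\tilde w_{a'}=\sum_a\epsilon_a\epsilon_{a'}Z_{aa'}\tilde b_a .
\end{equation}
So the $\tilde b_a$ form a basis of $\widetilde X^*$, and the matrix attached to $\widetilde X$ is $Z^\top$, up to the signs of rows and columns.

We now regard the $b_a$ as indeterminates, and the elements of $X^*$ as linear forms in them.

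\begin{definition}
A \textbf{pattern} is a vector $A\in\{0,\dots,p-1\}^M$ whose support has cyclic distance more than $3e$ from the positions $0$ and $r$. Its \textbf{weight} is $|A|=\sum_aA_a$. Two patterns are \textbf{separated} if their supports have distance more than $e$. A \textbf{state} is a pair $(A,B)$ of patterns of the same bounded weight such that the monomial $b^B=\prod_ab_a^{B_a}$ has a nonzero coefficient in $w^A=\prod_aw_a^{A_a}$.
\end{definition}

In particular, $(0,0)$ is a state.

\begin{lemma}\label{lm:swap}
The pair $(A,B)$ is a state for $X$ if and only if $(B,A)$ is a state for $\widetilde X$.
\end{lemma}

\begin{proof}
The coefficient of $b^B$ in $w^A$ is
\[
\prod_aA_a!\ \sum_{(m_{aa'})}\ \prod_{a,a'}\frac{Z_{aa'}^{m_{aa'}}}{m_{aa'}!},
\]
where the sum runs over the nonnegative integer matrices with row sums $A$ and column sums $B$. All the factorials are units modulo $p$, and the claim follows from \eqref{eq:transpose}.
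\end{proof}

Let $\nu=(q^n-1)/(q-1)$ and $1\le t\le q-2$. The string of the $M$ base-$p$ digits of $t\nu$ has period $e$. Every period contains a digit other than $0$ and a digit other than $p-1$. For a pattern $A$, put $A_I=\sum_{a\in I}A_ap^a$ and $A_J=\sum_{a\in J}A_ap^a$, and define
\[
c_t(A)=\#\{\text{carries in }t\nu+A_I\}+\#\{\text{borrows in }t\nu-A_J\}.
\]
A carry or a borrow dies out within $e$ positions of the last nonzero digit of $A$ that precedes it. This gives the following properties.
\begin{enumerate}[(C1)]
\item $c_t(A+A')=c_t(A)+c_t(A')$ if $A$ and $A'$ are separated.
\item $c_t$ is invariant under translation by multiples of $e$ inside $I$ or inside $J$.
\item $0\le c_t(A)\le e|A|$, and $c_t(A)$ does not decrease when an entry of $A$ is increased.
\end{enumerate}

The next result is where admissibility enters.

\begin{proposition}\label{prop:obstruction}
For every state $(A,B)$ there is a $t\in\{1,\dots,q-2\}$ with $c_t(B)\ge c_t(A)$.
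\end{proposition}

\begin{proof}
We may assume $A\neq0$. Read exponents modulo $p^M-1$, with representatives in $[1,p^M-1]$, and let $\ds$ denote the base-$p$ digit sum. Put
\[
K(\alpha,\beta)=\sum_{\xi\in X}u(\xi)^\alpha v(\xi)^\beta .
\]
If $\alpha$ and $\beta$ have digits $\alpha_a$ and $\beta_a$, the summand is the value of the form $\prod_au_a^{\alpha_a}v_a^{\beta_a}$, which has degree $\ds(\alpha)+\ds(\beta)$ on $X\cong\F_p^M$. So $K(\alpha,\beta)=0$ if this degree is less than $M(p-1)$.

In degree $M(p-1)$, the only monomial in $\F_p$-coordinates with nonzero sum is the product of all their $(p-1)$-th powers. Thus, in this degree, $K(\alpha,\beta)\ne0$ if and only if the form is nonzero modulo the ideal generated by the $p$-th powers of linear forms. This ideal does not depend on a basis. Hence the condition holds if and only if $\prod_ab_a^{p-1}$ occurs in the form.

Choose $\alpha$ and $\beta$ so that the form is $w^A\prod_ab_a^{p-1-B_a}$. Both exponents are positive, and $K(\alpha,\beta)\ne0$ because $(A,B)$ is a state. At every point of $X$ where $uv\ne0$, admissibility gives $\sum_{t=0}^{q-2}\N(v/u)^t=0$. Therefore
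\[
\sum_{t=0}^{q-2}K(\alpha-t\nu,\beta+t\nu)=0,
\]
and so there is a $t\neq0$ with
\begin{equation}\label{eq:digits}
\ds(\alpha-t\nu)+\ds(\beta+t\nu)\ge M(p-1).
\end{equation}

Let $\tau=t\nu+1-p^r$. Its digits agree with those of $t\nu$, except within distance $2e$ of the positions $0$ and $r$. Modulo $p^M-1$ we have
\[
\beta+t\nu\equiv\tau+A_I-B_J,\qquad -(\alpha-t\nu)\equiv\tau+B_I-A_J .
\]
Neither class is zero, since only boundedly many digits of $t\nu$ are changed. Thus \eqref{eq:digits} reads $\ds(\tau+A_I-B_J)\ge\ds(\tau+B_I-A_J)$. Each carry lowers a digit sum by $p-1$, and each borrow raises it by $p-1$. The difference between the two sides is therefore $|A|-|B|+(p-1)(c_t(B)-c_t(A))$, and $|A|=|B|$.
\end{proof}

Let $\lambda=(\lambda_1,\dots,\lambda_{q-2})$ be a probability vector and put $\Gamma_\lambda=\sum_t\lambda_tc_t$. Write $\mathbf 1_a$ for the pattern of weight one at position $a$. The \emph{linear part} of a function $\Gamma$ on patterns is $\Lambda(A)=\sum_aA_a\Gamma(\mathbf 1_a)$. Set $D=pe(q+2)$.

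\begin{lemma}\label{lm:nonlinear}
The function $\Gamma_\lambda$ differs from its linear part on some pattern of weight at most $D$ supported in $I$.
\end{lemma}

\begin{proof}
Choose $t$ with $\lambda_t\ge1/q$, and choose $e(q+2)$ consecutive positions in the middle of $I$. On these positions, let $A$ have the entries that complement the digits of $t\nu$ to $p-1$. Then $c_t(A)=0$. Among the first $e$ positions there is one, say $a$, with $A_a<p-1$. Adding $A+\mathbf 1_a$ to $t\nu$ produces a carry at $a$ and at all the later chosen positions. By (C3),
\[
\Gamma_\lambda(A+\mathbf 1_a)-\Gamma_\lambda(A)\ge e(q+1)/q>e\ge\Gamma_\lambda(\mathbf 1_a).
\]
So one of $A$ and $A+\mathbf 1_a$ has the required property.
\end{proof}

\section{Extension of states}\label{sec:extension}

We will contradict Proposition \ref{prop:obstruction} by enlarging a state step by step. An \emph{extension} of a state $(A,B)$ is a pair $(\pi,\pi')$ of patterns of the same weight, at most $D$, such that $\pi$ is separated from $A$, $\pi'$ is separated from $B$, and $(A+\pi,B+\pi')$ is a state.

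A \emph{class} is the set of positions in one of the intervals $I,J$ with a given residue modulo $e$. By (C2), $\Gamma_\lambda(\mathbf 1_a)$ depends only on the class of $a$. Passing to a subsequence, we assume that $|J|$ is either bounded or tends to infinity. We assume the same for the rank of each block $Z[P,P']$, where $P$ and $P'$ are classes. We call $(P,P')$ \emph{heavy} if this rank tends to infinity, and we call an interval \emph{long} if its length tends to infinity. By Lemma \ref{lm:ranks}, $I$ is long.

\begin{lemma}\label{lm:cycles}
In the directed graph on the classes whose edges are the heavy pairs, every edge lies on a directed cycle.
\end{lemma}

\begin{proof}
We have $\varphi b_a=b_{a+1}$ and $\varphi w_a=w_{a+1}$ for all but at most two positions $a$. So the matrices $(Z_{a+1,a'+1})$ and $(Z_{aa'}^p)$ differ by a matrix of rank at most $4$. The graph is therefore invariant under increasing all residues by one. Consequently, a path that ends in the interval where it starts can be closed up by following $e-1$ of its translates.

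It remains to see that, when $J$ is long, there are edges from $I$ to $J$ and from $J$ to $I$. The rows of $Z[J,I]$ represent consecutive $u_a$. The rows of $Z[I,J]$ represent consecutive $v_a$ modulo the span of all the $u_a$. By Lemma \ref{lm:orbit}, both blocks have rank $\min\{|I|,|J|\}$, which tends to infinity.
\end{proof}

\begin{lemma}\label{lm:unit}
If $(P,P')$ is heavy, then every state has an extension $(\mathbf 1_a,\mathbf 1_{a'})$ with $a\in P$ and $a'\in P'$.
\end{lemma}

\begin{proof}
Let $\zeta\ne0$ be the coefficient of $b^B$ in $w^A$. For $a'\notin\supp B$, the coefficient of $b^Bb_{a'}$ in $w^Aw_a$ has the form $\zeta Z_{aa'}+\sum_{i\in\supp B}Z_{ai}\zeta_{ia'}$, where the $\zeta_{ia'}$ do not depend on $a$. As a matrix in $(a,a')$, this differs from $\zeta Z$ by a matrix of bounded rank. It therefore has a nonzero entry in $P\times P'$ after the boundedly many forbidden rows and columns are deleted.
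\end{proof}

The next proposition is the main step. It says that a suitable pattern can always be broken up or stretched, because otherwise $X$ would be close to a standard subgroup.

\begin{proposition}\label{prop:stretch}
Consider either of the subgroups $X$ and $\widetilde X$. Let $\Gamma=\pm\Gamma_\lambda$, with linear part $\Lambda$. Assume that
\begin{enumerate}[(i)]
\item $\Gamma(\mathbf 1_a)$ has the same value on the two classes of every heavy pair;
\item $\Gamma>\Lambda$ on some pattern of weight at most $D$ supported in $I$.
\end{enumerate}
Then any given state $(A,B)$ has, along a subsequence, an extension $(\pi,\pi')$ with $\Gamma(\pi')<\Gamma(\pi)$.
\end{proposition}

\begin{proof}
Condition (i) is unchanged by transposing $Z$. Apart from the hypotheses, we only use Lemmas \ref{lm:orbit} and \ref{lm:ranks}, Proposition \ref{prop:far}, and the fact that the $b_a$ form a basis. All of these hold for $\widetilde X$ too, so we write the proof for $X$.

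Passing to a subsequence, we may assume that $\omega_v\to\infty$ or $\omega_u\to\infty$. In the first case put $I^\circ=I$, and otherwise put $I^\circ=J$.

\medskip\noindent
\emph{Step 1: the choice of the pattern.} Among the nonzero patterns of weight at most $D$ supported in the long intervals, consider those that maximise $(\Gamma(\pi)-\Lambda(\pi))/|\pi|$. Call those of least weight among them \emph{optimal}, and let $h$ be that weight. By (ii) the maximum is positive, so $h\ge2$. By (C1), an optimal pattern is not a sum of two separated nonzero patterns. It therefore lies in one interval, and its support has diameter at most $eD$.

Let $\delta$ be the largest diameter of an optimal pattern. Choose an optimal $\pi$ of diameter $\delta$, and choose it in $I^\circ$ if this is possible. Let $m_0,\dots,m_\delta$ be its successive entries, so that $m_0,m_\delta>0$. Let $\pi_l$ be the translate of $\pi$ that starts at position $l$. We only use translates by multiples of $e$ that lie in the same interval and are patterns separated from $A$.

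It suffices to find an extension $(\pi_l,\pi')$ in which $\pi'$ is supported in the long intervals, satisfies $\Lambda(\pi')=\Lambda(\pi)$, and is not optimal. Indeed, $\pi'$ has weight $h$, so these conditions give $\Gamma(\pi')<\Gamma(\pi)=\Gamma(\pi_l)$.

Below, ``almost all $l$'' means all but boundedly many. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $W\subseteq X^*$ has bounded dimension, then $w_l,\dots,w_{l+\delta}$ are independent modulo $W$ for almost all $l$.
\end{itemize}
To see this, cut the interval into boundedly many stretches of length at most $M/3$. By Lemmas \ref{lm:orbit} and \ref{lm:ranks}, the $w_a$ in each stretch are independent. So disjoint windows $[l,l+\delta]$ in one stretch that violate $(*)$ yield independent elements of $W$.

\medskip\noindent
\emph{Step 2: a polynomial that lists extensions.} Let $\Omega$ be a set of positions of bounded size that contains all positions within distance $3e$ of $\supp B\cup\{0,r\}$, and contains $J$ if $J$ is not long. For a linear form $f$, let $\bar f$ be obtained by deleting the terms $b_a$ with $a\in\Omega$.

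Let $f$ range over the forms $w_a$ with $a\in\supp A$ and over the forms given by the rows of the blocks $Z[P,P']$ that are not heavy. Split each $\bar f$ into its components supported on single classes, and let $W_0$ be the span of all these components. The dimension of $W_0$ is bounded. If, along a subsequence, $W_0$ contains a nonzero form with boundedly many terms, we add its support to $\Omega$, which lowers $\dim W_0$. After boundedly many such steps,
\begin{equation}\label{eq:dense}
\text{the number of terms of every nonzero form in $W_0$ tends to infinity.}
\end{equation}
Put $W=W_0+\langle b_a\colon a\in\Omega\rangle$.

Grade the polynomial ring by giving $b_a$ the real degree $\Gamma(\mathbf 1_a)$, for $a\notin\Omega$. The space $W_0$ is graded. By (i), $\bar w_a$ is homogeneous of degree $\Gamma(\mathbf 1_a)$ modulo $W_0$.

View $w^Aw^{\pi_l}$ as a polynomial in the $b_a$ with $a\in\Omega$, and take the coefficient of $b^B$. This is a form of ordinary degree $h$ in the remaining variables. Let $G_l$ be its component of real degree $\Lambda(\pi)$, taken in the algebra
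\[
\mathcal A=\LL[b_a\colon a\notin\Omega]/(b_a^p\colon a\notin\Omega).
\]
Every monomial $b^{\pi'}$ of $G_l$ gives an extension $(\pi_l,\pi')$ in which $\pi'$ is supported in the long intervals and $\Lambda(\pi')=\Lambda(\pi)$.

The element $G_l$ is a polynomial in the forms of the graded space $W_0+\langle\bar w_l,\dots,\bar w_{l+\delta}\rangle$, whose dimension is bounded. Modulo $W_0$, the product $w^A$ only involves variables indexed by $\Omega$, and it has degree $|B|$. Hence
\begin{equation}\label{eq:G}
G_l\equiv\zeta\prod_{j=0}^{\delta}\bar w_{l+j}^{\,m_j}\pmod{W_0\mathcal A},
\end{equation}
where $\zeta\ne0$ is the coefficient of $b^B$ in $w^A$.

Call a monomial \emph{short} if its support lies in one interval and has diameter at most $\delta$. Optimal patterns give short monomials. We may therefore assume that all monomials of all the $G_l$ are short.

\medskip\noindent
\emph{Step 3: factorisation of $G_l$.} Let $\E_l$ be the space of linear forms spanned by the partial derivatives of $G_l$ of order $h-1$. It is the smallest space of linear forms in which $G_l$ can be written. Indeed, if a directional derivative $\partial$ kills $\E_l$, then all derivatives of order $h-1$ of $\partial G_l$ vanish. As exponents in $\mathcal A$ are less than $p$, this forces $\partial G_l=0$, and then $G_l$ does not involve the corresponding variable.

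In particular, $\dim\E_l$ is bounded. Since $h\geq2$ and the monomials are short, each derivative of order $h-1$ with respect to the $b_a$ is supported on at most $2\delta+1$ consecutive positions. So all forms in $\E_l$ have at most $C$ terms, with $C$ bounded. By \eqref{eq:dense}, $\E_l\cap W_0=0$. Reduction modulo $W_0$ is thus injective on the subalgebra generated by $\E_l$. By $(*)$ and \eqref{eq:G}, for almost all $l$ the space $\E_l$ has a basis of forms $z_{l,j}$, indexed by the $j$ with $m_j>0$, such that
\[
z_{l,j}\equiv w_{l+j}\pmod W,\qquad G_l=\zeta\prod_jz_{l,j}^{m_j}.
\]

Let $\Omega'$ be any set of positions of bounded size. We claim that, for almost all $l$, no form in $\E_l$ involves a position of $\Omega'$. Otherwise one of the derivatives spanning $\E_l$ is nonzero and supported within distance $2\delta$ of $\Omega'$. Then $w_l,\dots,w_{l+\delta}$ are dependent modulo the span of $W$ and of the $b_a$ in that neighbourhood, and the claim follows from $(*)$.

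Put $W^+=\sum_{j=0}^{\delta+e}\varphi^jW$. The supports of the forms in $W^+$ with at most $2C$ terms lie in a set $\Omega^+$ of size at most $2C\dim W^+$. By the claim, for almost all $l$ the forms in $\E_l$ are supported at distance more than $\delta+e$ from $\Omega^+\cup\{0,r\}$. On such forms, $\varphi^j$ with $j\le\delta+e$ shifts the support by $j$. Write $z_l=z_{l,0}$. For almost all $l$, the forms $z_{l,j}-\varphi^jz_l$ and $z_{l+e}-\varphi^ez_l$ lie in $W^+$, have at most $2C$ terms, and avoid $\Omega^+$. So they vanish, and
\begin{equation}\label{eq:factor}
G_l=\zeta\prod_{j=0}^\delta(\varphi^jz_l)^{m_j},\qquad z_{l+e}=\varphi^ez_l .
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.} Suppose that $z_l$ has at least two terms, and let $a<a'$ be the first and last positions of its support. If $\delta=0$, then $2\le h<p$, and $G_l=\zeta z_l^h$ contains $b_ab_{a'}^{h-1}$. If $\delta>0$, then $b_a$ occurs only in the first factor in \eqref{eq:factor}, and $b_{a'+\delta}$ only in the last. The coefficient of $b_a^{m_0}b_{a'+\delta}^{m_\delta}$ is then a nonzero multiple of the product of the other factors. This product is nonzero in $\mathcal A$, because the forms are independent and the exponents are less than $p$. In both cases $G_l$ has a monomial that is not short, contrary to our assumption.

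So $z_l=\eta_lb_{a(l)}$ with $\eta_l\neq0$, for almost all $l$. Then $G_l$ is a nonzero multiple of a single monomial $b^{\pi'}$, where $\pi'$ is a translate of $\pi$ starting at $a(l)$. The interval of $\pi$ is long, so we can choose $l$ such that \eqref{eq:factor} holds at $l,l+e,\dots,l+e\dim W$. The form $f=w_l-\eta_lb_{a(l)}$ then satisfies $\varphi^{ei}f\in W$ for $0\le i\le\dim W$. By Lemma \ref{lm:orbit}, $\rk_pf$ is bounded.

If $l$ and $a(l)$ were in the same interval, then one of $w_l$ and $b_{a(l)}$ would be a conjugate of $u$ and the other a conjugate of $v$. So $\omega$ would be bounded, against Proposition \ref{prop:far}. Hence they lie in different intervals. It follows that $\omega_v$ is bounded if $l\in I$, and that $\omega_u$ is bounded if $l\in J$. In either case $\pi$ does not lie in $I^\circ$, while $\pi'$ does. By the choice of $\pi$, the interval $I^\circ$ contains no optimal pattern of diameter $\delta$. So $\pi'$ is not optimal, as required.
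\end{proof}

\begin{corollary}\label{cor:step}
Given a state and a probability vector $\lambda$, there is, along a subsequence, an extension $(\pi,\pi')$ with $\Gamma_\lambda(\pi')<\Gamma_\lambda(\pi)$.
\end{corollary}

\begin{proof}
If $\Gamma_\lambda(\mathbf 1_a)$ decreases along some heavy pair, apply Lemma \ref{lm:unit}. Otherwise it is constant along all heavy pairs, by Lemma \ref{lm:cycles}. Take a pattern as in Lemma \ref{lm:nonlinear}. If $\Gamma_\lambda$ exceeds its linear part there, apply Proposition \ref{prop:stretch} to $X$ and $\Gamma_\lambda$. If not, apply it to $\widetilde X$, the function $-\Gamma_\lambda$ and the state $(B,A)$, and return to $X$ by Lemma \ref{lm:swap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For a state, put $\Phi=(c_t(B)-c_t(A))_t\in\mathbb Z^{q-2}$. By (C1) and (C3), an extension adds to $\Phi$ the vector $(c_t(\pi')-c_t(\pi))_t$, which lies in the finite set $Q=\{-eD,\dots,eD\}^{q-2}$.

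Call a subset of $Q$ \emph{good} if, for every probability vector $\lambda$, it contains a vector $\mu$ with $\lambda\cdot\mu<0$. There are finitely many subsets, and the probability vectors form a compact set. So there is an $\varepsilon\in(0,1)$, depending only on $q$, such that in a good subset we can always achieve $\lambda\cdot\mu\le-\varepsilon$.

Let $\theta=\varepsilon/(2e^2D^2)$ and $\Psi=\sum_t\exp(\theta\Phi_t)$. Given a state, pass to a subsequence on which both $\Phi$ and the set of increments of its extensions are constant. This set is good, by Corollary \ref{cor:step}. Take $\lambda_t=\exp(\theta\Phi_t)/\Psi$, and extend the state by an increment $\mu$ with $\lambda\cdot\mu\le-\varepsilon$. This multiplies $\Psi$ by
\[
\sum_t\lambda_t\exp(\theta\mu_t)\le1-\theta\varepsilon+\theta^2e^2D^2=1-\theta\varepsilon/2 .
\]
Start from the state $(0,0)$, where $\Psi=q-2$. After a number of steps depending only on $q$, we reach a state with $\Psi<1$. For this state, $c_t(B)<c_t(A)$ for all $t$. This contradicts Proposition \ref{prop:obstruction}.
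\end{proof}

For graphs of additive maps we obtain the following version of the Carlitz--McConnel theorem.

\begin{corollary}
Fix a prime $p$ and an integer $m\ge2$. Let $M$ be sufficiently large, with $m\mid p^M-1$, and let $f$ be an additive map on $\F_{p^M}$. If $\{f(a)/a\colon a\ne0\}$ is disjoint from some coset of the group of nonzero $m$-th powers, then $f(a)=\eta a^{p^j}$ for some $\eta$ and $j$.
\end{corollary}

\begin{proof}
Let $e$ be the order of $p$ modulo $m$, and put $q=p^e$. Then $e\mid M$, and the elements of norm one over $\F_q$ are $m$-th powers. So the graph of a nonzero scalar multiple of $f$ is admissible. By Theorem \ref{th:main} it is standard, and only subgroups of type II) are graphs.
\end{proof}

\section{Application to rank-metric codes}

A \emph{rank-metric code} is a subset $\C$ of $M_n(\F_{q^s})$. Its minimum distance $d$ is the least rank of a difference of two distinct codewords. The Singleton-like bound \cite{Del} states that $|\C|\le q^{sn(n-d+1)}$, and $\C$ is \emph{MRD} if equality holds. Two codes are \emph{equivalent} if one is obtained from the other by applying a field automorphism to the entries and multiplying on both sides by invertible matrices. We identify $M_n(\F_{q^s})$ with $R_F$ and keep the notation $\kappa=(-1)^{sk(n-1)}F_0^k$.

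\begin{proposition}\label{prop:criterion}
The code $\C_{k,F}(X)$ in \eqref{eq:code} is MRD if and only if $\N(u)\ne\kappa\N(v)$ for all nonzero $(u,v)\in X$.
\end{proposition}

\begin{proof}
The code is additive and has $q^{snk}$ elements. So it is MRD exactly when it has no nonzero element of rank at most $n-k$. Now apply Proposition \ref{prop:norm}.
\end{proof}

The codes of \cite{She20} are
\[
S_{n,s,k}(\eta,\rho,F)=\C_{k,F}\big(\{(a,\eta\rho(a))\colon a\in\LL\}\big).
\]
For even $n$, the codes of \cite{LSS} are
\[
D_{n,s,k}(\gamma,F)=\C_{k,F}(\LL_0\times\gamma\LL_0).
\]
The last expression also makes sense when $n$ is odd and $q$ is a square, although $\LL_0$ then does not contain $\F_q$. We denote the resulting code by $D'_{n,s,k}(\gamma,F)$. We make no claim of novelty for this variant, whose MRD property follows directly from Sheekey's criterion.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
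\hline
&\textbf{Family}&\textbf{Parameters}&\textbf{MRD if and only if}\\ \hline
I)&$S_{n,s,k}(\eta,\rho,F)$&$\K=\mathrm{Fix}(\rho)\cap\F_q$&$\N_{\F_q/\K}(\kappa\N(\eta))\ne1$\\ \hline
II)&$D_{n,s,k}(\gamma,F)$&$n$ even, $q$ odd&$\kappa\N(\gamma)$ is a nonsquare in $\F_q$\\ \hline
III)&$D'_{n,s,k}(\gamma,F)$&$n$ odd, $q$ a square&$\kappa\N(\gamma)\notin\F_{\sqrt q}$\\ \hline
\end{tabular}
\caption{The MRD codes of the form \eqref{eq:code} for $n\ge n_0(q)$}
\label{tab:codes}
\end{table}

\begin{theorem}\label{th:codes}
Let $q$ be a prime power and let $n\ge n_0(q)$. Let $F(y)\ne y$ be a monic irreducible polynomial over $\F_q$ of any degree $s$, and let $1\le k<n$. Let $\C\subseteq R_F$ be an additive MRD code of minimum distance $n-k+1$ such that
\[
\LL x+\dots+\LL x^{sk-1}\ \subseteq\ \C\ \subseteq\ \LL+\LL x+\dots+\LL x^{sk}.
\]
Then $\C$ is equivalent to one of the codes in Table \ref{tab:codes}. Conversely, the codes in the table are MRD exactly under the conditions stated there.
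\end{theorem}

\begin{proof}
Since $|\C|=q^{snk}$, we have $\C=\C_{k,F}(X)$ for a subgroup $X$ of order $q^n$. Choose $c\in\LL$ of norm $\kappa$. By Proposition \ref{prop:criterion}, the subgroup $\{(u,cv)\colon(u,v)\in X\}$ is admissible. By Theorem \ref{th:main} it is standard, and hence so is $X$.

If $X=\{0\}\times\LL$, then $\C=S_{n,s,k}(0,\mathrm{id},F)\,x$, and $x$ is a unit of $R_F$.

If $X$ is the graph of $a\mapsto\eta\rho(a)$, then $\C=S_{n,s,k}(\eta,\rho,F)$. By Hilbert's Theorem 90, the elements $\N(\rho(a)/a)=\rho(\N(a))/\N(a)$ fill the kernel of $\N_{\F_q/\K}$. So Proposition \ref{prop:criterion} gives the condition in row I).

If $X=\gamma_1\LL_0\times\gamma_2\LL_0$, then $\gamma_1^{-1}\C=\C_{k,F}(\LL_0\times\gamma\LL_0)$ with $\gamma=\gamma_2/\gamma_1$. This code is MRD exactly when $\kappa\N(\gamma)\notin\N(\LL_0^*)$. For even $n$, the group $\N(\LL_0^*)$ consists of the nonzero squares of $\F_q$. This forces $q$ to be odd and gives row II). For odd $n$, the integer $q$ is a square, and restriction identifies $\Gal(\LL/\F_q)$ with $\Gal(\LL_0/\F_{\sqrt q})$. Hence $\N(\LL_0^*)=\F_{\sqrt q}^*$, which gives row III).
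\end{proof}

\begin{remark}
Suppose that $n\geq n_0(q)$, and that $n$ is even or $q$ is not a square. Then every MRD code of the form \eqref{eq:code} is equivalent to a member of one of the two families treated in \cite{GLNS}. For $F(y)=y-1$, these are the Gabidulin codes, the additive twisted Gabidulin codes and the Trombetti--Zhou codes. The case $s=k=1$ of Theorem \ref{th:codes} classifies the presemifields on $\F_{q^n}$ with multiplication $f_1(a)b+f_2(a)\sigma(b)$, where $f_1$ and $f_2$ are arbitrary additive maps.
\end{remark}

\end{document}
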